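\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\card{\mathrm{Card}}
\def\rep{\mathrm{rep}}
\def\eps{\varepsilon}
\def\mvide{\Lambda}
\def\fin{\hfill $\Box$\medskip}

\begin{document}

\title{\bf On context-free sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $p$ and $q$ be multiplicatively independent, and let $E\subset\NN$ be context-free in both bases, with arbitrary grammars. In each arithmetic progression, $E$ is finite or has $\gg N/(\log N)^5$ elements below $N$ for infinitely many $N$. For coprime bases, the progressions of the second kind are those that meet a fixed periodic set, and a $p$-automatic sequence with $q$-context-free fibres is ultimately periodic. Cobham's theorem holds for compact context-free sets of reals in coprime bases, and fails for open ones.

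\section{Introduction}

Which properties of an integer can a pushdown automaton check, whatever the base in which the integer is given to it? For finite automata the answer is Cobham's theorem \cite{Co1}: {\it a set of integers which is recognizable in two multiplicatively independent bases is ultimately periodic.} Here $E\subset\NN$ is $p$-recognizable when the base-$p$ expansions of its elements form a regular language. We call $E$ {\it $p$-context-free} when they form a context-free language.

Cobham's theorem was extended by Durand to Bertrand numeration systems \cite{Du1} and later to substitutions \cite{Du2}. There are versions for real numbers \cite{AB,BBB,CLR}, for number fields \cite{CS}, up to sets of density zero \cite{BK}, and in terms of decidability \cite{HS}. All of them concern finite automata. One level higher, Kats\'anyi \cite{Ka} examined how the classes of the Chomsky hierarchy behave under a change of base, and particular sets are known not to be context-free (see \cite{Pal}). We know of no Cobham-type theorem for arbitrary context-free grammars. We prove the following one. A set $E$ is {\it thin} if $\card(E\cap[0,N])=O(N^\theta)$ for some $\theta<1$.

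\begin{theo}
\label{main}
Let $p,q\geq2$ be multiplicatively independent, and let $E\subset\NN$ be $p$-context-free and $q$-context-free.
\begin{enumerate}
\item If an arithmetic progression $R$ contains infinitely many elements of $E$, then there is $c>0$ such that $\card(E\cap R\cap[0,N])\geq cN/(\log N)^5$ for infinitely many $N$.
\item If $p$ and $q$ are coprime, there is a periodic set $P$ such that $E\setminus P$ is finite and every infinite arithmetic progression contained in $P$ contains infinitely many elements of $E$.
\item If $p$ and $q$ are coprime and $E$ is $p$-recognizable, then $P\setminus E$ is thin. If moreover $\NN\setminus E$ is $q$-context-free, then $E$ is ultimately periodic.
\end{enumerate}
\end{theo}

By 3, for coprime bases, a $p$-automatic sequence whose fibres are $q$-context-free is ultimately periodic. So one of the two finite automata in Cobham's theorem may be replaced by nondeterministic pushdown automata. Also by 3, the Thue--Morse set is context-free in no odd base. By 1, the base-$p$ palindromes are context-free in no base independent of $p$.

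We do not prove that every set which is context-free in two independent bases is ultimately periodic, and we do not know whether this is true. One obstacle is that the complement of a context-free language can encode arbitrary computations. Theorem \ref{counter} below shows that for real numbers this does produce exceptions.

Section \ref{s1} contains the definitions and the results we quote. Section \ref{s2} is devoted to the central step, which takes the place of the syndeticity theorem of Hansel used in \cite{Du1}.

\begin{theo}
\label{thin}
A thin set which is context-free in two multiplicatively independent bases is finite.
\end{theo}

In Section \ref{s3} we study the grammars of sets that are not thin, and deduce Theorem \ref{main}. Section \ref{s4} deals with real numbers. There we obtain a complete statement for compact sets, also in non-integer bases, and a counterexample for open sets.

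\begin{theo}
\label{compact}
Let $\alpha,\beta>1$ be algebraic numbers with $\ZZ[1/\alpha]\cap\ZZ[1/\beta]=\ZZ$, for instance two coprime integers. A compact subset of $[0,1]$ which is $\alpha$-context-free and $\beta$-context-free is a finite union of closed intervals, possibly reduced to points, with rational endpoints.
\end{theo}

\begin{theo}
\label{counter}
There is an irrational $x\in(0,1)$ such that, in every integer base, the expansions of the points of $[0,1]\setminus\{x\}$ are exactly the words accepted by some one-counter B\"uchi automaton.
\end{theo}

For finite automata and integer bases, the conclusion of Theorem \ref{compact} is known from \cite{AB,BBB}, and by \cite{BBB} no set as in Theorem \ref{counter} exists.

\section{Definitions, terminology and background}
\label{s1}

\subsection{Words and integers}

Let $\Sigma_b=\{0,\ldots,b-1\}$ and let $\mvide$ be the empty word. We write $[w]_b$ for the value of $w\in\Sigma_b^*$, most significant digit first. The expansion of $x\geq1$ without leading zero is $\rep_b(x)$, and $L_b(E)=\{\rep_b(x);\,x\in E,\ x\geq1\}$. A language over $\Sigma_b$ is {\it thin} if it has $O(b^{\theta n})$ words of length $n$ for some $\theta\in(0,1)$. Thus $E$ is thin if and only if $L_b(E)$ is. An arithmetic progression is recognizable in every base, so its intersection with a $b$-context-free set is $b$-context-free.

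We write $e(x)=e^{2i\pi x}$, and $\|x\|$ for the distance from $x$ to $\ZZ$. Throughout, $p$ and $q$ are multiplicatively independent. We shall use the following classical remark.

\begin{lemma}
\label{kron}
If $uv\neq\mvide$ and the words $wu^mzv^mw'$ do not begin with $0$, then their values in base $q$ are asymptotic to $\gamma q^{|uv|m}$ for some $\gamma>0$. If integers $X_m$ satisfy $X_m\sim\gamma q^{dm}$ with $\gamma>0$ and an integer $d\geq1$, then every word of $\Sigma_p^*$ not beginning with $0$ is a prefix of $\rep_p(X_m)$ for infinitely many $m$.
\end{lemma}
{\bf Proof.} For the first assertion, sum the geometric progressions. The second holds because $d\log q/\log p$ is irrational, so that $\log_pX_m$ is equidistributed modulo 1.\fin

\subsection{Grammars and loops}
\label{loops}

For context-free grammars we refer to \cite{HU}. Except in Section \ref{s4}, grammars are in Chomsky normal form and every nonterminal occurs in the derivation of some word. The number of nonterminals is denoted by $g$.

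We write $A\Rightarrow uBv$ when the nonterminal $A$ derives $uBv$, with $u$ and $v$ terminal words. A downward path in a derivation tree gives such a relation. Its {\it left word} $u$ is the product of the words produced by the subtrees hanging on its left, and its {\it right word} $v$ is defined in the same way.

A {\it loop} at $A$ is a pair $(u,v)$ with $A\Rightarrow uAv$. Two loops at $A$ can be composed, giving $(u_1u_2,v_2v_1)$. We shall often use the following decomposition.

\medskip

{\bf (P)} {\it A downward path splits into at most $g$ loops and at most $g$ single steps.}

\medskip

Indeed, go from the first node to the last node with the same label, take one step, and repeat.

For each $A$ fix a derivation $S\Rightarrow w_AAw'_A$ from the start symbol, and a word $z_A$ generated by $A$. If $A$ generates $z$, then $w_Azw'_A$ is in the language. If $A\Rightarrow uBv$, then $w_Auz_Bvw'_A$ is in the language, and it determines $(u,v)$ once $|u|$ and $|v|$ are known. We call this {\it completion}. In particular, if the language is thin with exponent $\theta$, then each nonterminal generates a thin language, and there are $O(b^{\theta(r+s)})$ pairs with $A\Rightarrow uBv$, $|u|=r$, $|v|=s$.

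\subsection{Substitutions of constant length}
\label{subst}

The characteristic sequence of a $p$-recognizable set is a letter-to-letter image of a fixed point of a substitution $\sigma$ of constant length $p$ \cite{Co2}. After replacing $\sigma$ by a power, it is primitive on each minimal nonempty stable sub-alphabet. These sub-alphabets are the {\it principal components} (see \cite[Section 4.1]{Du1}). Some fixed iterate of every letter contains a letter of a principal component. Hence the positions of the fixed point that carry other letters form a thin set.

The subshift of a primitive substitution is uniquely ergodic, and every letter has positive frequency \cite{Qu}. If the substitution has constant length $p$, there is $h\geq1$ such that every measurable eigenvalue is a root of unity whose order divides $hp^j$ for some $j$. This is Dekking's theorem \cite{De,Qu}; it is obvious when the subshift is finite.

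\subsection{A Diophantine estimate}

We use Ridout's theorem \cite{Ri} in the following form, which is the two-variable case of the $p$-adic Subspace Theorem \cite[Chapter 7]{BG}. For a finite set $\mathcal S$ of primes and $\delta>0$, there is $c>0$ such that all distinct positive integers $a,b$ satisfy
$$
|a-b|\,\max(a,b)\prod_{\ell\in\mathcal S}|ab|_\ell\ \geq\ c\,\max(a,b)^{-\delta}.
$$

\begin{lemma}
\label{ridout}
For each $\delta>0$ there is $c>0$ with the following property. If $h\geq1$, $k,l\geq0$ are integers, $p^k\geq q^l$ and $hp^k/q^l\notin\ZZ$, then $\|hp^k/q^l\|\geq c\,h^{-1}(hp^k)^{-\delta}$.
\end{lemma}
{\bf Proof.} Let $\mathcal S$ be the set of primes dividing $pq$. Take $a=hp^k$, and for $b$ the nearest multiple of $q^l$. Then $0<b\leq2a$ and the product over $\mathcal S$ is at most $p^{-k}q^{-l}$.\fin

\section{A Cobham theorem for thin sets}
\label{s2}

In this section we prove Theorem \ref{thin}. We attach a number $\mu$ to each grammar, and show that each of the two grammars of an infinite thin set has a smaller $\mu$ than the other.

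A {\it flexible pair} consists of two loops $(u,v)$ and $(u',v')$ at the same nonterminal, with $|u|=|u'|$, $|v|=|v'|$ and $u\neq u'$. Its {\it ratio} is $|v|/|uv|$, and the nonterminal is called {\it flexible}. Let $\mu(G)$ be the infimum of the ratios of the flexible pairs of the grammar $G$, with $\mu(G)=1$ if there is none.

We make two remarks. First, if $(u,v)$ is any loop at a flexible nonterminal and $u\neq\mvide$, then $\mu(G)\leq|v|/|uv|$. To see this, compose a flexible pair with a high power of the loop. Second, if $A$ is not flexible, then composing two loops at $A$ in both orders shows that their left words commute. So the left words of all loops at $A$ are powers of a single word $t_A$.

\subsection{Derivation trees of thin languages}

\begin{lemma}
\label{spine}
Let $G$ generate a thin language $L$. There are $\eta>0$ and a thin language $F$ with the following property. Let $W\geq1$ be real and let $y_0yy'\in L$. Suppose that no factor of $y$ with length in $[W,2W]$ belongs to $F$, and that
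$$
Q=|y|-|y_0|/\eta-(2g+4)W
$$
is positive. Then $|y'|\geq\eta Q$ and $\mu(G)\leq|y'|/(|y'|+Q)$.
\end{lemma}
{\bf Proof.} Let $\theta$ be an exponent for $L$ and choose $\eta>0$ with $\theta(1+\eta)<1$. Let $F$ consist of
\begin{itemize}
\item the words generated by some nonterminal;
\item the words $v$ for which there is a relation $A\Rightarrow uBv$ with $|u|\leq\eta|v|$;
\item the words $u$ for which there is a relation $A\Rightarrow uBv$ with $|v|\leq\eta|u|$;
\item the factors of the powers of the words $t_A$, where $A$ is not flexible.
\end{itemize}
This language is thin by Section \ref{loops}.

Fix a derivation tree of $y_0yy'$. A subtree with at least $W$ leaves contains one whose number of leaves lies in $[W,2W]$. Hence every subtree whose leaves all lie in $y$ has fewer than $W$ leaves.

Consider the lowest node above all letters of $y$. Let $\Pi_1$ be the path from its left child to the first letter of $y$, and $\Pi_2$ the path from its right child to the last letter of $y$. Apart from these two letters, $y$ is the right word of $\Pi_1$ followed by the left word of $\Pi_2$. The left word of $\Pi_1$ lies in $y_0$, and the right word of $\Pi_2$ lies in $y'$.

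Cut $\Pi_1$ into segments whose right words have length in $[W,2W]$, and a last segment whose right word is shorter than $W$. Except for the last one, the right word $v$ of a segment is not in $F$, so its left word is longer than $\eta|v|$. Therefore the right word of $\Pi_1$ has length at most $W+|y_0|/\eta$. In the same way, the left word of $\Pi_2$ has length at most $W+|y'|/\eta$. This gives $|y'|\geq\eta Q$.

Now apply {\bf (P)} to $\Pi_2$. A single step produces fewer than $W$ letters of $y$, and so does a loop at a nonterminal which is not flexible. Hence the loops at flexible nonterminals have left words of total length at least $Q$. Their right words have total length at most $|y'|$. So one of them satisfies $u\neq\mvide$ and $|v|/|u|\leq|y'|/Q$. The first remark above concludes the proof.\fin

\subsection{The digits in the other base}

Let $v_\ell$ denote the $\ell$-adic valuation, and put
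$$
\rho=\min_{\ell\mid q}\ \frac{v_\ell(p)/\log p}{v_\ell(q)/\log q}.
$$
We have $\rho<1$. Indeed $\sum_{\ell\mid q}v_\ell(p)\log\ell/\log p\leq1=\sum_{\ell\mid q}v_\ell(q)\log\ell/\log q$, so $\rho\geq1$ would force the valuations of $p$ and $q$ to be proportional.

A flexible pair produces a Cantor set of integers. We show that a typical element has no long factor in a given thin language, except near its ends. The method goes back to Cassels \cite{Ca} and Schmidt \cite{Sc}, and the use of Diophantine approximation for digits in two bases to Senge and Straus \cite{SS}.

\begin{prop}
\label{digits}
Suppose that a grammar for $L_p(E)$ has a flexible pair of ratio $\mu$. Let $F\subset\Sigma_q^*$ be thin, $\rho\mu<\lambda<1$ and $0<\tau<1-\lambda$. For every small enough $\eps>0$ there are arbitrarily large real numbers $n$, and elements $X\in E$, such that
$$
\rep_q(X)=y_0yy',\qquad|y_0|=\tau n+O(1),\quad|y|=(1-\lambda-\tau)n+O(1),\quad|y'|=\lambda n+O(1),
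$$
and no factor of $y$ with length in $[\eps n,2\eps n]$ belongs to $F$.
\end{prop}
{\bf Proof.} Let $(u,v)$, $(u',v')$ be the pair, $A$ its nonterminal, $r=|u|$ and $s=|v|$. For large $m$ choose $(u_i,v_i)$, $0\leq i<m$, independently and uniformly among the two loops, and put
$$
X=[w_Au_{m-1}\cdots u_0\,z_A\,v_0\cdots v_{m-1}w'_A]_p\in E.
$$
Define $n$ by $q^n=p^{(r+s)m}$. Then $X$ has $n+O(1)$ digits in base $q$.

Let $\theta$ be an exponent for $F$ and $\omega=(1-\theta)/2$. Let $l$ and $t$ be integers with $\lambda n\leq l\leq(1-\tau)n$ and $\eps n\leq t\leq2\eps n$. We claim that, uniformly in $l$ and $t$,
\begin{equation}
\label{sum}
\sum_{|h|<q^t}\big|\mathbb E\,e(hX/q^l)\big|=O(q^{\omega t}).
\end{equation}

This implies the proposition. Prescribing the digits of $X$ of weights $q^{l-t},\ldots,q^{l-1}$ confines $X/q^l$ modulo 1 to an interval of length $q^{-t}$. The Fej\'er kernel $\sum_{|h|<H}(1-|h|/H)e(hx)$ is nonnegative, and is at least $4H/\pi^2$ for $|x|\leq1/2H$. Taking $H=q^t$, we see that each prescription has probability $O(q^{(\omega-1)t})$. So these digits form a word of $F$ with probability $O(q^{-\omega t})$. The sum over the $O(n^2)$ pairs $(l,t)$ tends to 0.

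We now prove (\ref{sum}). Put $k_i=sm+ri$. Replacing the first loop by the second at index $i$ adds to $X$ the integer
$$
\delta_i=ap^{k_i}+a'p^{s(m-1-i)},
$$
where $a\neq0$ and $a'$ are integers independent of $m$ and $i$. Hence $p^s\delta_{i+1}-\delta_i=Dp^{k_i}$, with $D=a(p^{r+s}-1)\neq0$. Since $|\cos\pi x|\leq\exp(-4\|x\|^2)$, we obtain for all real $\xi$
\begin{equation}
\label{product}
|\mathbb E\,e(\xi X)|=\prod_{i<m}|\cos\pi\xi\delta_i|\leq\exp\Big(-p^{-2s}\sum_{i\leq m-2}\|\xi Dp^{k_i}\|^2\Big).
\end{equation}

Write $p^{k_i}=q^{\kappa_in}$. The numbers $\kappa_i$ run from $\mu$ towards $1$ in steps of size at most $1/m$. Put
$$
\kappa=\max(\mu,l/n),\qquad\gamma=\min\Big(\tau,\ 1-\mu,\ \frac{\lambda-\rho\mu}2,\ \frac{(1-\rho)\lambda}2\Big)>0.
$$
Call $i\leq m-2$ {\it usable} if $\kappa\leq\kappa_i\leq\kappa+\gamma$. There are at least $\gamma m-3$ usable indices, and they are consecutive.

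Let $i$ be usable, and let $\ell$ be a prime at which the minimum defining $\rho$ is attained. Then $p^{k_i}\geq q^l$ and
$$
v_\ell(q^l)-v_\ell(p^{k_i})=v_\ell(q)(l-\rho\kappa_in)\geq\gamma n.
$$
For small $\eps$ and large $n$, it follows that $hDp^{k_i}/q^l\notin\ZZ$ whenever $0<|h|<2q^t$. Lemma \ref{ridout}, with $\delta=\eps/2$, then shows that
\begin{equation}
\label{separ}
\text{the points $hDp^{k_i}/q^l$, $|h|<q^t$, are at mutual distance at least $q^{-3\eps n}$ modulo 1.}
\end{equation}

Put $b=p^r$ and $c_0=p^{-2s}b^{-4}$. Choose an integer $K$, independent of $\eps$, such that $1+be^{-Kc_0}\leq b^{\omega/3}$. Let $J$ be the least integer with $b^J\geq q^{3\eps n}$. If $\eps$ is small, the usable indices contain $K$ disjoint blocks of $J$ consecutive indices.

Suppose that the $j$-th block starts at $i$. Let $d_j(h)\in\Sigma_b^J$ be the word of the first $J$ base-$b$ digits of the fractional part of $hDp^{k_i}/q^l$. By (\ref{separ}), the map $h\mapsto d_j(h)$ is injective on $|h|<q^t$. Let $\nu(d)$ be the number of places where two consecutive letters of $d$ differ. If the first two base-$b$ digits of a fractional part differ, its distance to $\ZZ$ is at least $b^{-2}$. So by (\ref{product}), and the inequality of arithmetic and geometric means, the left side of (\ref{sum}) is at most
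$$
\sum_{|h|<q^t}\ \prod_{j=1}^Ke^{-c_0\nu(d_j(h))}\ \leq\ \sum_{d\in\Sigma_b^J}e^{-Kc_0\nu(d)}\ \leq\ b\,(1+be^{-Kc_0})^J\ =\ O(q^{\omega\eps n}).
$$
This proves (\ref{sum}).\fin

{\bf Proof of Theorem \ref{thin}.} Suppose that $E$ is infinite and thin. Let $G_p$ and $G_q$ be grammars for $L_p(E)$ and $L_q(E)$.

By the pumping lemma for $G_q$ and Lemma \ref{kron}, every word of $\Sigma_p^*$ beginning with 1 is a prefix of a word of $L_p(E)$. Take the language $F$ given by Lemma \ref{spine} for $G_p$. For large $k$, most words $y$ of length $k$ beginning with 1 have no factor in $F$ with length in $[\sqrt k,2\sqrt k]$. Lemma \ref{spine}, with $y_0=\mvide$, gives $\mu(G_p)<1$. So $G_p$ has flexible pairs.

Now take $\eta$ and $F$ given by Lemma \ref{spine} for $G_q$. Let $\rho\mu(G_p)<\lambda<1$, and choose a flexible pair of $G_p$ whose ratio $\mu$ satisfies $\rho\mu<\lambda$. Apply Proposition \ref{digits}, and then Lemma \ref{spine} with $W=\eps n$. Letting $n\to\infty$, then $\eps\to0$, then $\tau\to0$, we obtain
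$$
\lambda\geq\eta(1-\lambda)\qquad\text{and}\qquad\mu(G_q)\leq\lambda.
$$
Let $\lambda$ decrease to $\rho\mu(G_p)$. The first inequality gives $\mu(G_p)>0$. The second then gives $\mu(G_q)\leq\rho\mu(G_p)<\mu(G_p)$. Exchanging $p$ and $q$ yields $\mu(G_p)<\mu(G_q)$, a contradiction.\fin

\section{The case of the sets that are not thin}
\label{s3}

\subsection{Counting words}

The next lemma concerns one base only. Its proof cuts derivation trees into pieces, as for the interchange lemma \cite{ORW}.

\begin{lemma}
\label{gap}
Let $L\subset\Sigma_b^*$ be context-free and not thin. There is $c>0$ such that $L$ has at least $cb^n/n^5$ words of length $n$ for infinitely many $n$.
\end{lemma}
{\bf Proof.} A {\it piece} of a derivation tree is either a subtree, or a path together with the subtrees hanging from it. The {\it content} of a subtree is the word it produces, and its {\it type} is its root label and the length of this word. The content of a path $A\Rightarrow uBv$ is $(u,v)$, and its type is $(A,B,|u|,|v|)$. The {\it density} of a type with $k$ letters is the number of its possible contents, divided by $b^k$.

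Fix $m\geq1$. A piece is {\it long} if its number of letters lies in $(m,2m]$. Let $d$ be the largest density of a long type. By completion, it suffices to prove $d\geq c'/m^5$ with $c'>0$ independent of $m$.

Take a derivation tree with $n>m$ leaves. The nodes with more than $m$ leaves below them form a tree, with $j$ terminal nodes say. Each of these is the root of a long subtree. This tree has $j-1$ branching nodes, and its other nodes form $2j-1$ paths, possibly empty. Cut each path into long pieces and a remainder with at most $m$ letters. If $J\geq j$ is the total number of long pieces, then $n\leq4mJ$.

For given $J$ and $j$, the number of ways to arrange the pieces and choose their types is at most $C_0^Jm^jm^{2(J-j)}m^{2(2j-1)}$, where $C_0$ depends only on the grammar. Summing over $j$ gives at most $(Cm^5)^J$, for another such constant $C$. So the number of words of length $n$ in $L$ is at most
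$$
b^n\sum_{J\geq n/4m}(Cm^5d)^J.
$$
Since $L$ is not thin, $Cm^5d>1/2$.\fin

\subsection{Changing the last digits}

A nonterminal is {\it of the first kind} if it has loops $(u,v)$, $(u,v')$ with $|v|=|v'|$ and $v\neq v'$. It is {\it of the second kind} if it has loops $(u,\mvide)$, $(u',\mvide)$ with $|u|=|u'|$ and $u\neq u'$. In either case we call it {\it rich}.

Let $T_0$ consist of $\mvide$ and of the words $u$ such that $(u,\mvide)$ is a loop at a nonterminal not of the second kind. It has at most $g$ words of each length. Applying {\bf (P)} between consecutive steps to the left, we obtain the following.

\medskip

{\bf (P$'$)} {\it Suppose that a path has no label of the second kind, takes at most $j$ steps to the left, and that the subtrees hanging on its left produce words of a language $T$. Then its left word is a product of at most $2g(j+1)$ words of $T\cup T_0$.}

\medskip

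If a language containing $\mvide$ has at most $Cq^{\theta k}$ words of each length $k$, then the number of products of $j$ of its words with total length at most $n$ is at most
\begin{equation}
\label{products}
C^j\binom{n+j}{j}q^{\theta n}.
\end{equation}

\begin{lemma}
\label{poor}
For a grammar over $\Sigma_q$, the words having a derivation tree without rich labels, with any root, form a thin language.
\end{lemma}
{\bf Proof.} Delete the rich nonterminals, and then those that no longer generate a word. Two remaining nonterminals are equivalent if each can be reached from the other. We show that each $B$ generates a thin language. By induction we may assume this for the nonterminals that can be reached from $B$ and are not equivalent to it. Let $T$ be the union of their languages and of $\Sigma_q$.

Take a tree with root $B$ and $n$ leaves. Starting at the root, go to the left child if its label is equivalent to $B$. Otherwise go to the right child if its label is equivalent to $B$, and otherwise stop. Let $A$ be the last label. The word is $uzv$, where $B\Rightarrow uAv$ and $z$ is a product of at most two words of $T$. The subtrees hanging on the left produce words of $T$.

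Fix once and for all a relation $A\Rightarrow u_ABv_A$. Then $(uu_A,v_Av)$ is a loop at $B$. As $B$ is not of the first kind, $v$ is determined by $u$, $A$ and $|v|$. Hence, for any $\eta\in(0,1)$, there are $O(nq^{(1-\eta)n})$ words with $|v|\geq\eta n$.

If $|v|<\eta n$, the path takes fewer than $\eta n$ steps to the left. By {\bf (P$'$)}, $uz$ is a product of at most $2g(\eta n+1)+2$ words of the thin language $T\cup T_0$. There are $O(q^{\eta n})$ choices for $v$. By (\ref{products}), these words form a thin language when $\eta$ is small.\fin

\begin{prop}
\label{cube}
Let $E$ be $q$-context-free. There is an integer $M_q\geq1$ with the following property. Let $M$ be a multiple of $M_q$, and let $R$ be a residue class modulo $M$ such that $E\cap R$ is not thin. Then there are integers $a,s\geq1$, with $M\mid a$, such that the sets
$$
\Delta_k=\Big\{\sum_{i<k}\epsilon_i\,aq^{si};\ \epsilon_i\in\{0,1\}\Big\}
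$$
satisfy the following. For each $k$, each $N$ coprime to $q$ and each class $R'\subset R$ modulo $MN$, there are integers $X_m\in R'$ with $X_m+\Delta_k\subset E$ and $X_m\sim\gamma q^{dm}$, for some $\gamma>0$ and some integer $d\geq1$.
\end{prop}
{\bf Proof.} Fix a grammar for $L_q(E)$. For each rich nonterminal and each of its kinds, fix a pair of loops as in the definition. Order it so that $c=[v']_q-[v]_q$, respectively $c=[u']_q-[u]_q$, is positive. Let $M_q$ be a common multiple of these numbers $c$.

Write $M=M_1M_2$, where $M_1\mid q^j$ with $j\geq1$, and $M_2$ is coprime to $q$. In a derivation tree of $\rep_q(x)$, consider the path from the root to the $j$-th letter from the end. It takes fewer than $j$ steps to the left. Suppose that it has no label of the second kind, and that no subtree hanging on its left has a rich label. By Lemma \ref{poor}, {\bf (P$'$)} and (\ref{products}), this happens only for a thin set of $x$. Choose $x\in E\cap R$, with at least $j$ digits, outside this set.

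We get a factorization $\rep_q(x)=wzw'$, where $z$ is produced by a node of the first kind with $|w'|\geq j$, or by a node of the second kind with $|zw'|\geq j$. Let $(u,v)$ be the first loop of the fixed pair, and put $x_m=[wu^mzv^mw']_q$. Then $x_m\equiv x \pmod{q^j}$. Any of the $m$ copies of the loop may be replaced by the second loop. So there are integers $f\geq j$ and $s_0\geq1$, independent of $m$, such that
\begin{equation}
\label{subsets}
x_m+\sum_{i\in I}cq^{f+s_0i}\in E\qquad\text{for all }I\subset\{0,\ldots,m-1\}.
\end{equation}

Choose $t\geq1$ such that $M_2$ divides $1+q^{s_0}+\cdots+q^{s_0(t-1)}$. Let $a$ be $cq^f$ times this sum, and let $s=s_0t$. Then $M\mid a$, and the elements of $\Delta_k$ are sums as in (\ref{subsets}) over indices $i<kt$.

Let $y\in R'$. Reading a digit permutes the residues modulo $M_2N$. Hence $x_m\equiv x\pmod{M_2N}$ when $m$ is a multiple of $(M_2N)!$, and we keep only such $m$. The greatest common divisor of $cq^f$ and $M_2N$ divides $M$ and is coprime to $q$. It therefore divides $M_2$, and hence $y-x$. So there is $\ell\geq0$ with $\ell cq^f\equiv y-x\pmod{M_2N}$.

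Let $I$ consist of $\ell$ indices $i\geq kt$ with $q^{s_0i}\equiv1\pmod{M_2N}$. For large $m$, the number in (\ref{subsets}) lies in $R'$, and it stays in $E$ when an element of $\Delta_k$ is added. After reindexing, Lemma \ref{kron} gives its asymptotic size.\fin

\subsection{Proof of Theorem \ref{main}}

{\bf Assertion 1.} The set $E\cap R$ is infinite and context-free in both bases. By Theorem \ref{thin} it is not thin, and Lemma \ref{gap} applies.

\medskip

{\bf Assertion 2.} Let $M=M_pM_q$, and let $P$ be the union of the classes modulo $M$ that contain infinitely many elements of $E$. Then $E\setminus P$ is finite. It suffices to show that every class $R_2\subset P$ modulo $MN$ contains infinitely many elements of $E$.

Write $N=N_1N_2$, with $N_1$ coprime to $q$ and $N_2$ coprime to $p$. Let $R\supset R_1\supset R_2$ be the corresponding classes modulo $M$ and $MN_1$. By Theorem \ref{thin}, $E\cap R$ is not thin. By Proposition \ref{cube}, $E\cap R_1$ is infinite, so it is not thin either. By Proposition \ref{cube} in base $p$, $E\cap R_2$ is infinite.

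\medskip

{\bf Assertion 3.} Write the characteristic sequence of $E$ as $\varphi(z)$, where $z$ is a fixed point of a substitution $\sigma$ as in Section \ref{subst}. Let $h$ be an integer given by Dekking's theorem for all its principal components. Put $M=hM_pM_q$.

Suppose that $R\setminus E$ is not thin for some class $R\subset P$ modulo $M$. By assertion 2 and Theorem \ref{thin}, $E\cap R$ is not thin. Take $a$, $s$ and $\Delta_k$ from Proposition \ref{cube}. Let $N_0$ be the largest divisor of $a/M$ composed of primes dividing $p$, and put $M'=MN_0$. Then $a/M'$ is an integer coprime to $p$. Choose a class $R'\subset R$ modulo $M'$ such that $R'\setminus E$ is not thin.

The sequence $z'_n=(z_n,\ n\bmod M')$ is a fixed point of a substitution $\sigma'$ of the same length as $\sigma$. Pass to a power as in Section \ref{subst}. We still denote the length by $p$, since its prime factors are unchanged. As $R'\setminus E$ is not thin, there is $n_0\in R'\setminus E$, $n_0\geq1$, such that $z'_{n_0}$ belongs to a principal component $B$. Let $(\Omega,T,\nu)$ be the uniquely ergodic system of $B$. We apply $\varphi$ to letters of $B$ through their first coordinate.

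The measure $\nu$ is a joining of the system of a principal component of $\sigma$ with the rotation on $\ZZ/M'\ZZ$. It is absolutely continuous with respect to the product of its marginals, since the second one is uniform on a finite set. So every eigenvalue of $(\Omega,T,\nu)$ is an eigenvalue of the product system, and has order dividing $M'p^j$ for some $j$.

Consider the operators
$$
\mathcal A_k=\prod_{i<k}\frac{1+T^{aq^{si}}}2
$$
on $L^2(\nu)$. They are averages of the $T^\delta$, $\delta\in\Delta_k$. The multiplier of $\mathcal A_k$ at $e(\theta)$ tends to 0 unless $\|aq^{si}\theta\|\to0$, that is, unless $aq^{si}\theta\in\ZZ$ for some $i$. These exceptional $\theta$ are countable, so only those giving eigenvalues carry spectral mass. For these we also have $M'p^j\theta\in\ZZ$. As $q^{si}a/M'$ is coprime to $p$, we get $M'\theta\in\ZZ$, and then the multiplier equals 1.

By the spectral theorem, $\mathcal A_k$ converges strongly to the projection on the $T^{M'}$-invariant functions. Since eigenvalues are simple, these are the functions of the second coordinate of $\omega_0$, for $\omega\in\Omega$.

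Let $C\subset\Omega$ be the set where this coordinate is $R'$. The projection of the function $1-\varphi(\omega_0)$ is constant on $C$. The constant is positive, because the letter $z'_{n_0}$ has positive frequency. Hence the measure of the clopen set
$$
Z_k=\{\omega\in C;\ \varphi(\omega_\delta)=1\text{ for all }\delta\in\Delta_k\}
$$
tends to 0. Fix $k$ with $\nu(Z_k)<1/(2M'\card\,B)$.

For $\beta\in B$, call $y\in[0,p^K)$ {\it bad for $\beta$} if $y+\max\Delta_k\geq p^K$, or if the word $\sigma'^K(\beta)$, read from position $y$, satisfies the conditions defining $Z_k$. By unique ergodicity we can fix $K$ so large that, for each $\beta$, fewer than $p^K/(M'\card\,B)$ positions are bad. The elements of $R'$ take at least $p^K/M'$ values modulo $p^K$. So there is a class $R''\subset R'$ modulo $M'p^K$ whose residue $y$ modulo $p^K$ is bad for no $\beta$.

Proposition \ref{cube}, with $N=N_0p^K$, gives $X_m\in R''$ with $X_m+\Delta_k\subset E$. By Lemma \ref{kron}, $\rep_p(n_0)$ is a prefix of $\rep_p(X_m)$ for some arbitrarily large $m$. Then the letter $\beta$ of $z'$ at position $\lfloor X_m/p^K\rfloor$ belongs to $B$, and $y$ is bad for $\beta$. This contradiction shows that $P\setminus E$ is thin.

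Finally, if $\NN\setminus E$ is $q$-context-free, then $P\setminus E$ is context-free in both bases. It is finite by Theorem \ref{thin}, so $E$ is ultimately periodic.\fin

\section{Context-free sets of real numbers}
\label{s4}

\subsection{Compact sets}

For $\alpha>1$, let $S_\alpha$ be the closure of the set of greedy $\alpha$-expansions of the points of $[0,1)$. The map $\pi(\omega)=\sum_{i\geq1}\omega_i\alpha^{-i}$ from $S_\alpha$ onto $[0,1]$ is continuous, and nondecreasing for the lexicographic order \cite{Par}. A compact set $K\subset[0,1]$ is {\it $\alpha$-context-free} if the prefixes of the elements of $\pi^{-1}(K)$ form a context-free language. This holds in particular when $\pi^{-1}(K)$ is accepted by a B\"uchi pushdown automaton.

The proof below uses infinite derivations as in \cite{BN}. That lexicographically extremal words of context-free languages are simple was observed, for finite words, in \cite{BeBo}.

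\medskip

{\bf Proof of Theorem \ref{compact}.} Assume $K\neq\emptyset$. Take a grammar in Greibach normal form, without useless nonterminals, for the nonempty prefixes of $\pi^{-1}(K)$. Let $\Omega_A$ be the set of infinite words produced by infinite leftmost derivations from $A$. By K\"onig's lemma, and since $\pi^{-1}(K)$ is closed, we have $\Omega_S=\pi^{-1}(K)$.

Let $x\in K$ be such that $K\cap(x,x+\delta)$ is empty for some $\delta>0$, and let $\omega=\max\pi^{-1}(x)$. For large $t$, the word $\omega$ is the greatest element of $\Omega_S$ beginning with $\omega_1\cdots\omega_t$.

Take an infinite leftmost derivation of $\omega$. After $t$ steps it has produced $\omega_1\cdots\omega_t\Gamma_t$, where $\Gamma_t$ is a nonempty word of nonterminals. For infinitely many $t$ we have $|\Gamma_{t'}|\geq|\Gamma_t|$ for all $t'\geq t$. For infinitely many of these, $\Gamma_t$ begins with the same nonterminal $A$. At such a time the tail $\omega_{t+1}\omega_{t+2}\cdots$ belongs to $\Omega_A$, and $\omega_1\cdots\omega_t\Omega_A\subset\Omega_S$. If $t$ is large, the tail is therefore the greatest element of $\Omega_A$. Using two values of $t$, we see that this greatest element is periodic.

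Its value $r_A$ lies in $\QQ(\alpha)=\QQ[1/\alpha]$ and depends only on $A$. So there is an integer $D\geq1$, independent of $x$, with $Dr_A\in\ZZ[1/\alpha]$, and then $Dx\in\ZZ[1/\alpha]$. In the same way $D'x\in\ZZ[1/\beta]$. Hence $DD'x\in\ZZ$.

Least elements give the same conclusion for the points of $K$ isolated on the left. So the complement of $K$ has finitely many components, and their finite endpoints are rational.\fin

\subsection{An open counterexample}

We construct a number whose expansion in each base carries the record of a computation of its own digits. Pushdown automata can detect an error in such a record, by an idea of Hartmanis \cite{Ha}.

Let $b_1<b_2<\cdots$ be the integers at least 2 that are not perfect powers. They are pairwise multiplicatively independent.

\begin{lemma}
\label{tracks}
There are finite transducers $\Theta_i$ from $\Sigma_{b_i}^{\NN}$ to $\{0,1\}^{\NN}$ with the following property. For all binary sequences $H_1,H_2,\ldots$ there is $x\in(0,1)$ which has, for each $i$, a unique expansion in base $b_i$, and $\Theta_i$ maps this expansion to $H_i$. If the $H_i$ are uniformly computable, then so are these expansions, effectively in a program for the $H_i$.
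\end{lemma}
{\bf Proof.} Put $s_i=20\cdot2^i$. The {\it $i$-scales} are the integers $b_i^{ks_i}$, $k\geq1$. An $i$-scale is {\it free} if, for all $i'<i$, its ratio to every $i'$-scale lies outside $(1/20,20)$.

By the uniform equidistribution of irrational rotations, the proportion of scales that are not free among $K$ consecutive $i$-scales is at most
$$
\sum_{i'<i}\frac{2\log20}{s_{i'}\log b_{i'}}+o(1)\ \leq\ 0.45+o(1)
$$
as $K\to\infty$. The error is bounded by a sum of discrepancies, which are computable. So we can compute $K_i$ such that any $K_i$ consecutive $i$-scales contain a strict majority of free ones. Divide the $i$-scales into consecutive groups of size $K_i$.

To the scale $b_i^j$ we associate the $(j+1)$-th digit. The $k$-th bit produced by $\Theta_i$ is 1 if a strict majority of the digits associated with the $k$-th group are at least $b_i/3$, and 0 otherwise.

List all free scales, for all $i$, as $Q_1<Q_2<\cdots$. Then $Q_1\geq20$ and $Q_{n+1}\geq20Q_n$. We can therefore choose nested closed intervals $I_n\subset[0,1]$ of length $1/(10Q_n)$, such that the fractional part of $Q_nx$ ranges on $I_n$ over $[0.1,0.2]$ or over $[0.8,0.9]$, as we wish. In the first case the associated digit is less than $b_i/3$, and in the second it is not. When $Q_n$ belongs to the $k$-th group of $i$-scales, choose according to the $k$-th bit of $H_i$.

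The common point $x$ of the $I_n$ has the required images. No $b_i^jx$ is an integer, so its expansions are unique and can be computed from the $I_n$.\fin

{\bf Proof of Theorem \ref{counter}.} Let $(\phi_e)$ be a standard enumeration of the partial computable functions of two variables. Fix a one-tape Turing machine which, on input $(e,i)$, runs forever and simulates all the computations $\phi_e(i,n)$, $n\geq1$. Whenever $\phi_e(i,n)=d<b_i$, it passes infinitely often through an {\it announcement of $(n,d)$}. This is a configuration in a special state, whose tape begins with $1^n01^d0$. It makes no other announcement.

Write its successive configurations as $C_0\#C_1\#\cdots$, padded with blanks so that $|C_{t+1}|=|C_t|+1$. Let $H_{e,i}$ be this word in a binary code of fixed length. Apply Lemma \ref{tracks} to $(H_{e,i})_{i\geq1}$, and call the result $x_e$. There is a total computable function $f$ such that $\phi_{f(e)}(i,n)$ is the $n$-th digit of $x_e$ in base $b_i$. By Kleene's recursion theorem there is $e$ with $\phi_e=\phi_{f(e)}$. Put $x=x_e$. The sequence $H_{e,1}$ is not ultimately periodic, so $x$ is irrational.

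Fix $i$. On an input $\omega\in\Sigma_{b_i}^{\NN}$, our automaton computes $\Theta_i(\omega)$ in its finite control. It chooses one of the two tests below, and enters an accepting sink if the test succeeds.

The first test looks for an error in the record. Either $\Theta_i(\omega)$ does not begin with the code of $C_0\#$, or some symbol is not the one determined by the neighbouring symbols at the same place in the preceding configuration. The automaton guesses the place, and uses its counter to find it again in the next configuration. By considering the first error, we see that the test can succeed exactly when $\Theta_i(\omega)\neq H_{e,i}$.

In the second test the automaton guesses $n$, counts up to $n$ while reading $\omega_1\cdots\omega_n$, and remembers $\omega_n$. It then guesses a later announcement, and checks with its counter that this is an announcement of $(n,d)$ with $d\neq\omega_n$.

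On the expansion of $x$ neither test succeeds. On any other word, either the first test succeeds, or the record is correct and the second test succeeds at a wrong digit. Finally, every base is a power of some $b_i$, and its digits can be read as blocks of digits in base $b_i$.\fin

\begin{thebibliography}{ORW}

\bibitem[AB]{AB} B. Adamczewski and J. Bell, {\it An analogue of Cobham's theorem for fractals}, Trans. Amer. Math. Soc. 363 (2011), 4421--4442.

\bibitem[BB]{BeBo} J. Berstel and L. Boasson, {\it The set of minimal words of a context-free language is context-free}, J. Comput. System Sci. 55 (1997), 477--488.

\bibitem[BN]{BN} L. Boasson and M. Nivat, {\it Adherences of languages}, J. Comput. System Sci. 20 (1980), 285--309.

\bibitem[BBB]{BBB} B. Boigelot, J. Brusten and V. Bruy\`ere, {\it On the sets of real numbers recognized by finite automata in multiple bases}, Log. Methods Comput. Sci. 6 (2010), arXiv:1001.2508.

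\bibitem[BG]{BG} E. Bombieri and W. Gubler, {\it Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem[BK]{BK} J. Byszewski and J. Konieczny, {\it A density version of Cobham's theorem}, arXiv:1710.07261.

\bibitem[Ca]{Ca} J. W. S. Cassels, {\it On a problem of Steinhaus about normal numbers}, Colloq. Math. 7 (1959), 95--101.

\bibitem[CLR]{CLR} \'E. Charlier, J. Leroy and M. Rigo, {\it An analogue of Cobham's theorem for graph directed iterated function systems}, Adv. Math. 280 (2015), 86--120.

\bibitem[CS]{CS} F. Chiera and T. Safer, {\it Cobham theorem for expansive bases in orders of number fields}, arXiv:2611.27882.

\bibitem[Co1]{Co1} A. Cobham, {\it On the base-dependence of sets of numbers recognizable by finite automata}, Math. Systems Theory 3 (1969), 186--192.

\bibitem[Co2]{Co2} A. Cobham, {\it Uniform tag sequences}, Math. Systems Theory 6 (1972), 164--192.

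\bibitem[De]{De} F. M. Dekking, {\it The spectrum of dynamical systems arising from substitutions of constant length}, Z. Wahrsch. Verw. Gebiete 41 (1978), 221--239.

\bibitem[Du1]{Du1} F. Durand, {\it Sur les ensembles d'entiers reconnaissables}, J. Th\'eor. Nombres Bordeaux 10 (1998), 65--84, arXiv:0801.0556.

\bibitem[Du2]{Du2} F. Durand, {\it Cobham's theorem for substitutions}, J. Eur. Math. Soc. 13 (2011), 1799--1814.

\bibitem[Ha]{Ha} J. Hartmanis, {\it Context-free languages and Turing machine computations}, Proc. Sympos. Appl. Math. 19 (1967), 42--51.

\bibitem[HS]{HS} P. Hieronymi and C. Schulz, {\it A strong version of Cobham's theorem}, STOC 2022, 1172--1179.

\bibitem[HU]{HU} J. E. Hopcroft and J. D. Ullman, {\it Introduction to Automata Theory, Languages, and Computation}, Addison-Wesley, 1979.

\bibitem[Ka]{Ka} I. Kats\'anyi, {\it Sets of integers in different number systems and the Chomsky hierarchy}, Acta Cybernet. 15 (2001), 121--136.

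\bibitem[ORW]{ORW} W. Ogden, R. J. Ross and K. Winklmann, {\it An ``interchange lemma'' for context-free languages}, SIAM J. Comput. 14 (1985), 410--415.

\bibitem[Pal]{Pal} D. P\'alv\"olgyi, {\it The range of non-linear natural polynomials cannot be context-free}, arXiv:1901.03913.

\bibitem[Par]{Par} W. Parry, {\it On the $\beta$-expansions of real numbers}, Acta Math. Acad. Sci. Hungar. 11 (1960), 401--416.

\bibitem[Qu]{Qu} M. Queff\'elec, {\it Substitution Dynamical Systems -- Spectral Analysis}, Lecture Notes in Math. 1294, Springer, 1987.

\bibitem[Ri]{Ri} D. Ridout, {\it Rational approximations to algebraic numbers}, Mathematika 4 (1957), 125--131.

\bibitem[Sc]{Sc} W. M. Schmidt, {\it On normal numbers}, Pacific J. Math. 10 (1960), 661--672.

\bibitem[SS]{SS} H. G. Senge and E. G. Straus, {\it PV-numbers and sets of multiplicity}, Period. Math. Hungar. 3 (1973), 93--100.

\end{thebibliography}

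\end{document}
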